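\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Billiard ball collisions]{A superexponential lower bound on the number\\ of billiard ball collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $n$ hard balls in $\R^d$, $d\geq 6$, with suitable radii and with masses differing by at most a factor of $100$, can undergo $(\log n)^{cn}$ totally elastic collisions. Hence the number of collisions has no exponential upper bound depending only on the dimension and the mass ratio.
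\end{abstract}

\maketitle

\section{Introduction}

Let $n$ hard balls move in the whole space $\R^d$ and collide elastically. The radii are arbitrary, and the ratio of any two masses is at most $\mu$. Let $K(n,d,\mu)$ be the largest possible number of collisions in an evolution without simultaneous collisions. This number is finite by \eqref{bfk2} below. We will show that it grows faster than any exponential function of $n$.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that for $d\geq 6$, $\mu\geq 100$ and all sufficiently large $n$,
\begin{align}\label{bound}
K(n,d,\mu)\geq (\log n)^{cn}.
\end{align}
\end{theorem}

The published examples in a fixed dimension and with a bounded mass ratio have at most exponentially many collisions, while the published general upper bounds are superexponential. The first of these facts left open the possibility of a bound $C(d,\mu)^n$. The theorem excludes it. For fixed $d\geq 6$ and $\mu\geq 100$, it replaces the estimate $\log K\geq c\,n$ of Burago and Ivanov \cite{BI} with
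\begin{align*}
\log K(n,d,\mu)\geq c\, n\log\log n .
\end{align*}
For comparison, Burdzy \cite{Bur} proved that for identical balls the logarithm of the number of collisions is at most $c(d)\,n\log n$. Our balls are not identical, and the ratio of their radii grows with $n$. We do not decide whether identical balls obey an exponential bound.

Here is the idea of the proof. A light ball caught between two bodies of mass $M$ bounces about $\sqrt M$ times. We build about $n$ small groups of balls, called ports, in which such bouncing takes place. Every bounce in one port sets off the complete series of bounces in the next port, so the numbers of bounces multiply. However, it takes $M$ balls of bounded mass to imitate a body of mass $M$, so the ports have to share their heavy bodies. We arrange the ports along a line and put a rod made of many balls in the middle of every dyadic interval. A port pushes away from itself one rod on each of $A$ scales, where $A$ is of order $\log n$. The two halves of an interval push its rod in opposite directions, so the recoils cancel in the manner of Haar functions. As a result, a bounded number of balls per port does the work of a mass $\sqrt A$. Most of the proof serves to ensure that every bounce leaves all gaps between the shared balls exactly as it found them.

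Section \ref{review} describes earlier work. Section \ref{notation} introduces a linear model of the dynamics. Theorem \ref{main} is proved in Section \ref{proof}.

\section{Counting collisions---historical review}\label{review}

Sinai asked whether finitely many balls in $\R^d$ can collide infinitely often. Vaserstein \cite{Vas} and Gal'perin \cite{Gal81} showed that they cannot. Burago, Ferleger and Kononenko \cite{BFK1} found the uniform bound
\begin{align}
\left(32\sqrt{\mu}\;\frac{r_{\max}}{r_{\min}}\,n^{3/2}\right)^{n^2},
\end{align}
where $r_{\max}$ and $r_{\min}$ are the extreme radii. They also proved a bound that does not involve the radii (see \cite{BFK2} and \cite[Sect.~2]{Bur}),
\begin{align}\label{bfk2}
K(n,d,\mu)\leq \left(400\,\mu\, n^2\right)^{2n^4}.
\end{align}
For identical balls, the bound was lowered to $n^{c(d)n}$ in \cite{Bur}.

As for lower bounds, Knauf and Stepan \cite{KS} obtained $\binom{n+1}{3}$ collisions of particles with nearly equal masses on a line. Burdzy and Duarte \cite{BD} obtained $n^3/27$ collisions of identical discs. Burago and Ivanov \cite{BI} found examples with $2^{\lfloor n/2\rfloor}$ collisions of identical balls in $\R^3$, and Qiu \cite{Qiu} recently did the same in the plane.

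We take three devices from \cite{BI}: linearization near a configuration of touching balls, rescaling of the gaps, and trajectories that retrace themselves. The reduction of a bouncing ball to a billiard in a thin wedge is classical; see \cite{Gal03}. Rows of balls with masses tuned to give a prescribed outcome appear in \cite{AJ, HCO}, and circuits built from colliding balls go back to \cite{FT}.

\section{Assumptions and notation}\label{notation}

It is enough to work in $\R^6$, with the standard basis $\e_1,\dots,\e_6$.

A \emph{packing} is a finite family of balls with disjoint interiors, centers $x_i$, radii $r_i$ and masses $m_i$. A \emph{contact} is a pair $e=(i,j)$ of touching balls, and $\nu_e$ is the unit vector pointing from $x_i$ to $x_j$. Every contact is given a number $g_e>0$, its \emph{clearance}. A \emph{motion} is a continuous function $y(t)=(y_i(t))$ with finitely many linear pieces, such that the \emph{gaps}
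\begin{align}
f_e(t)=g_e+\nu_e\cdot (y_j(t)-y_i(t))
\end{align}
are nonnegative and the following assumptions hold.

(A1) Velocities change only when a gap vanishes. A gap $f_e$ vanishes only at isolated times, and then the two balls collide elastically along $\nu_e$.

(A2) If a ball takes part in several collisions at the same time then their directions are mutually orthogonal, so their order does not matter.

If a ball with mass $m$ and momentum $\bp$ hits a resting ball of mass $m'$ along $\nu$ then the second ball receives the momentum
\begin{align}\label{hit}
\frac{2m'}{m+m'}\,(\bp\cdot\nu)\,\nu .
\end{align}

The next lemma is a variant of \cite[Lemmas 2.2 and 3.7]{BI}.

\begin{lemma}\label{transfer}
Suppose that the balls of a packing can be ordered so that each one touches at most two earlier ones. If some choice of clearances admits a motion with $Q$ collisions then hard balls with the same masses and suitable radii can have at least $Q$ collisions, no two of them simultaneous.
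\end{lemma}

\begin{proof}
In the coordinates $\sqrt{m_i}\,y_i$, a motion is a billiard trajectory in a polyhedron. Faces that are hit simultaneously are orthogonal, so near such a point the billiard is a product of one-dimensional ones. Hence a small change of the initial data preserves the number of collisions on a bounded time interval. A generic change makes all collision times different.

Choose $\xi_i\in\R^6$ and $\rho_i\in\R$ so that $\nu_e\cdot(\xi_j-\xi_i)-\rho_i-\rho_j=g_e$ for all contacts. This can be done one ball at a time, because each ball brings at most two equations and they are independent. Consider balls with radii $r_i+\varepsilon\rho_i$ and centers $x_i+\varepsilon(\xi_i+y_i)$. For bounded $y$, the distance between the balls of a contact $e$ is $\varepsilon f_e+O(\varepsilon^2)$, their line of centers has direction $\nu_e+O(\varepsilon)$, and other pairs stay apart. All collisions of the motion are transversal. By induction on the collisions, the true evolution, with time rescaled by $\varepsilon$, has the same $Q$ collisions if $\varepsilon$ is small. This property is open. Almost all initial data lead to no simultaneous collisions at any time (see \cite{Alex} and \cite[Sect.~1]{BI}), so the lemma follows.
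\end{proof}

A velocity field $u=(u_i)$ is \emph{neutral} if $\nu_e\cdot(u_j-u_i)=0$ for all contacts. We will also consider motions in which some balls receive finitely many external impulses. Such a motion is an \emph{echo} if $y(t)=0$ for all early $t$ and
\begin{align}\label{echo}
y(t)=y(-t)+2tu,\qquad t\in\R,
\end{align}
for a neutral field $u$, called the \emph{drift}.

\begin{remark}\label{rem}
(i) The gaps of an echo are even functions of time. When the echo is over, all gaps are again equal to the clearances, and the balls move as if their velocities had jumped by $2u$ at time $0$. An echo can be shifted in time. It can be run at any speed $r>0$, which multiplies the impulses and the drift by $r$. It can also be added to the uniform motion left by earlier echoes.

(ii) Suppose that a motion starting from rest is given for $t\leq 0$. Assume that the gaps vanishing at time $0$ belong to disjoint pairs of balls, each with relative velocity parallel to $\nu_e$. Replace the two velocities in each of these pairs with the velocity of its center of mass. If the resulting field $u$ is neutral then \eqref{echo} extends the motion to an echo, in which every external impulse is repeated at the opposite time.
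\end{remark}

\section{Proof of the main theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Steps 1--4 describe the components. Steps 5--7 assemble them into the part of the packing shared by all ports. Step 8 adds the bouncing balls and counts the collisions. The letter $C$ denotes absolute constants, whose values may change.

\medskip
\emph{Step 1. Chains}.
A \emph{chain} is a row of balls with collinear centers, each touching the next. Consider three consecutive resting balls with masses $m,m',m''$, where $m'<m''$. Give the first one a momentum $P$ along the chain. It hits the second one at a time $t_1$. The second one hits the third at a time $t_2<0$ and gives it the momentum
\begin{align*}
P''=\frac{4m'm''}{(m+m')(m'+m'')}\,P .
\end{align*}
The center of mass of the first two balls is left with the velocity $\eta$ determined by
\begin{align}\label{pair}
\frac{4m'm''}{(m+m')(m'+m'')}+(m+m')\frac{\eta}{P}=1 .
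\end{align}
Suppose that $\eta\geq 0$. After $t_2$ the second ball moves backward, so the first one moves faster than $\eta$. Their gap changes at the rate $P/m$ on $(t_1,t_2)$, and at the rate $P/m-P''/m'<0$ afterwards. So they meet again at time $0$ if
\begin{align}\label{ratio}
t_1/t_2=mP''/(m'P).
\end{align}
We will always choose the clearance between the second and third balls so that \eqref{ratio} holds. We then call the first two balls a \emph{pair with drift} $\eta$. Pairs are of the kind needed in Remark \ref{rem}(ii). The clearance inside a pair is arbitrary. The gap in front of a pair stays open on $(t_2,0]$ if the third ball does not move backward.

Let $S=P/(m\eta)$. If $4\leq S<\infty$ and $m''\geq m$ then \eqref{pair} has a unique solution $m'\in(m/5,m)$, and it depends continuously on the data. Indeed, the left hand side increases on $[m/5,m]$, from a value less than $1$ to a value greater than $1$. If $m''=m$ then
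\begin{align}\label{near}
(1-m'/m)^2=(1+m'/m)^3/S\leq 8/S,
\end{align}
and the value of $S$ for the third ball is $S-1-m'/m$. We will use two kinds of chains made of pairs with a common drift $\eta>0$.

A \emph{sink} absorbs the momentum $P$. Given $m$ and $S\geq4$, add pairs with $m''=m$ until the current value of $S$ lies in $[2,4)$. Then finish with $m'=m(S-1)/(3S+1)$ and a last ball of mass $m''=m(S-1)-m'$. Equation \eqref{pair} holds and the last ball moves with velocity $\eta$. The sink has $O(P/(m\eta))$ balls, with masses in $[m/7,3m]$.

A \emph{wire} passes the momentum to a target ball of mass at least $1$. It consists of $\ell$ pairs whose first balls have the same mass $m\in(1/4,1)$. Assume that $\ell^2\eta/P$ is less than a small absolute constant. The wire delivers a momentum in $[P-2\ell\eta,P]$. By \eqref{near}, the product of the ratios \eqref{ratio} is less than $6$. Hence, if $t<0$ and the first ball is launched before time $10t$, we can choose the clearances so that this ball flies freely at least until $10t$ and the target is hit at time $t$.

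\medskip
\emph{Step 2. Networks}.
A \emph{network} is a directed acyclic graph with straight edges. There is a ball of mass $1$ at every vertex, and every edge is filled with a wire. An edge $e$ has a direction $\nu_e$, a momentum $P_e$ that it should deliver, and a \emph{load} $\chi_e$. Its wire should have the drift $\eta_e=\chi_e/P_e$ when it acts, and drift $0$ when it is idle.

An \emph{ordinary vertex} has at most two outputs, in a fixed order. It has either one input, or two orthogonal inputs that act simultaneously. Its \emph{surplus} is the total load of the inputs minus the total load of the outputs. A vertex with one input is a \emph{bend} if it has one output, and a \emph{fork} if it has two.

A \emph{switch} has one output and two inputs. The inputs have equal momenta and make equal angles with the output. Only one of them acts at a time, so a switch has two \emph{modes}. The surplus of a mode is the load of the acting input minus \emph{twice} the load of the output.

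In a given mode, let $\bp_0$ be the sum of $P_e\nu_e$ over the acting inputs. Let $\bp_i=\bp_{i-1}-P_e\nu_e$, where $e$ is the $i$-th output, and let $\bp_*$ be the last of these vectors. For $L\geq 2$ and $h>0$, call a vertex \emph{$(L,h)$-regular} if the following conditions hold.

(i) The directions of its edges are linearly independent. Every $\bp_i$ makes acute angles with all these directions and with $\bp_*$. Two outputs make an acute angle. The $i$-th output satisfies $P_e\geq 0.45\,\bp_{i-1}\cdot\nu_e$.

(ii) The momenta $P_e$ and $|\bp_i|$, the cosines of the angles in (i), the Gram determinant of the directions, and the numbers of balls in the outgoing wires lie in $[1/L,L]$. The loads and surpluses lie in $[h/L,Lh]$, except that an input may have load $0$.

We claim that there is an absolute constant $C_0$ with the following property. If $h\leq L^{-C_0}$ then we can choose the outgoing wires and attach one sink for each mode so that, in each mode, the outputs deliver their momenta and the vertex ball is left with a velocity that matches the drifts of all its neighbors. The sink of a mode with surplus $s$ has
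\begin{align}\label{cost}
O(|\bp_*|^2/s)
\end{align}
balls. Note that the construction is not affected if all momenta are multiplied by $r$ and all loads by $r^2$. We write $\approx$ for equality up to $L^Ch^2$.

The vertex ball hits the outputs in their order. By \eqref{hit}, the momentum given to a wire determines its first mass $m$, and (i) gives $m\in(1/4,1)$. By the intermediate value theorem we can choose this momentum in $[P_e,P_e+2\ell\eta_e]$ so that the wire delivers exactly $P_e$. At a switch, the same choice works in both modes. The vertex ball keeps a momentum $\wh\bp=\bp_*+O(L^Ch)$.

Let $w$ be the vector in the span of the edge directions such that $w\cdot\nu_e=\eta_e$ for acting edges and $w\cdot\nu_e=0$ for idle ones. At a switch there are two such vectors, $w^1$ and $w^2$, and
\begin{align*}
w^1\cdot\wh\bp^{\,2}=w^2\cdot\wh\bp^{\,1}=:-\wh\chi\approx-\chi,
\end{align*}
where $\chi$ is the load of the output. In this case we add to $w^1$ and $w^2$ two opposite vectors, orthogonal to all three edges, so that $w^1\cdot w^2=-\wh\chi$. Then $|w^1|^2\approx|w^2|^2\approx\chi$.

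Put $q=\wh\bp-w$. At both kinds of vertices, $w\cdot q\approx s>0$. Attach a sink in the direction $q$, with drift $w\cdot q/|q|$ and with the first mass $m$ given by
\begin{align}\label{first}
1/m=1+2\,w\cdot q/|q|^2 .
\end{align}
By \eqref{hit}, it receives exactly $q$, and the vertex ball is left with the velocity $w$. At a switch, $w^1\cdot q^2=w^2\cdot q^1=0$, which matches the zero drift of the idle sink. Step 1 gives \eqref{cost}. By (i), no other ball touches the vertex ball in the direction $q$. So there is room for the sink if its balls are small enough.

It remains to fix the times. Assign times $t_v<0$ to the vertices so that $t_v\leq 20\,t_{v'}$ whenever a wire leads from $v$ to $v'$. The inputs hit $v$ at time $t_v$. The vertex ball hits the outputs and then the sink, at intervals of length $|t_v|/10$. The clearance of each of these contacts is defined as the displacement of the vertex ball in its direction at the prescribed time. By (i), this displacement increases up to that time.

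No other collision involves the vertex ball before time $0$. It never moves toward an input. The balls that it has hit fly freely at least until $t_v/2$ and then move faster than their drifts, so it does not catch up with them. At a switch we have $|\bp^1_*|=|\bp^2_*|$ and $\bp_i^1\cdot\bp^1_*>\bp^1_i\cdot\bp^2_*$, and the same with the modes exchanged. So the ball does not reach the idle sink. All these inequalities have margins $L^{-C}$ and survive errors of size $L^C\sqrt h$. The claim is proved.

\medskip
\emph{Step 3. A rod that can be pushed from either side}.
Let $F>0$, let $T$ be a power of $2$, and put $v=F/T$. Consider a chain of $3\log_2T+1$ balls with masses
\begin{align*}
1,\ 4-\sqrt{13},\ 3,\ 1,\ 4-\sqrt{13},\ 3,\ \dots,\ 1,
\end{align*}
which we call a \emph{divider}. Its last ball $X$ faces a fixed wall. We claim that, for suitable clearances, two impulses $F$ applied to the first ball produce an echo with drift $0$, in which $X$ hits the wall $T$ times with speed $v$.

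This is clear for $T=1$, and we proceed by induction. The first three masses satisfy \eqref{pair} with $\eta=0$, so the third ball receives the momentum $F$. It hits the fourth ball, and then each of them has momentum $F/2$. The fourth ball starts the echo of the shorter divider and comes back with momentum $-F/2$. The third ball follows it at one third of its speed. So, if the clearance in front of the fourth ball is large, they meet only during its final free flight. Let this happen at time $0$. Their total momentum is zero, so Remark \ref{rem}(ii) applies and doubles the number of hits. By scaling the clearances we can make the echo start at any given negative time.

Let $\tau_1<\dots<\tau_T$ be the times of the hits, let $g$ be the displacement of $X$ at the wall, and let $t_*$ be a time before the start of the echo. Replace the wall with a \emph{rod}, that is, a chain of $T$ balls of mass $1$. Let the clearance between $X$ and the rod be $g+v(\tau_1-t_*)$, and let the clearances inside the rod be $v(\tau_{i+1}-\tau_i)$. Add $-v$ to the velocities of all balls of the rod at times $\pm t_*$. Equal masses exchange velocities. So, if we disregard the diameters, the positions of these balls for $|t|\leq|t_*|$ are the numbers $g+v|t-\tau_i|$ in increasing order. Hence $X$ moves exactly as before.

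The last ball of the rod never passes its initial position. Therefore we can attach the mirror image of the divider at the other end of the rod, and its end ball $Y$ is never hit. Since $\tau_{T+1-i}=-\tau_i$, the whole system is symmetric. We call the above echo mode 1, and its mirror image mode 2.

Next we bend the system at $X$ and $Y$. Let the rod point from $X$ to $Y$ along $\e_1$. Let the dividers point toward the rod along $\pm\cos\phi\,\e_1+\sin\phi\,\e_2$, where $\phi^2\log T$ is small. An impulse at a contact $e'$ changes $f_e'$ by $G_{ee'}$ times its size. Here $G_{ee}$ is the sum of the two inverse masses. For adjacent contacts, $-G_{ee'}$ is the inverse mass of the common ball times the cosine of the bending angle. If all $G_{ee'}$ are multiplied by $\lambda_e\lambda_{e'}$ then we obtain a motion of the new system by multiplying the gaps by $\lambda_e$ and dividing the impulses by $\lambda_e$. Put
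\begin{align*}
\lambda(x)=(1-x\sin^2\phi)/\cos\phi .
\end{align*}
For a contact or a ball of a divider, let $x$ be the total original mass of the balls between it and the rod. Take $\lambda_e=\lambda(x)$ in the dividers and $\lambda_e=1$ at all contacts of the rod. Change each mass $m$ in the dividers to $m/(\lambda(x)\lambda(x+m))$. Since $\lambda$ is affine,
\begin{align*}
\frac{\lambda(x)\lambda(x+m)}{m}+\frac{\lambda(x)\lambda(x-m')}{m'}=\lambda(x)^2\Big(\frac1m+\frac1{m'}\Big).
\end{align*}
Moreover, $\lambda(0)\lambda(1)=1$ and $\lambda(1)=\cos\phi$. So $X$ and $Y$ keep the mass $1$, the other masses in the dividers increase slightly, and $G$ changes in the required way.

Instead of pushing the rod at times $\pm t_*$, we now add to the velocities of $X$ and $Y$ the vectors
\begin{align*}
\bk_X=v\e_1-b\e_2,\qquad \bk_Y=v\e_1+b\e_2,\qquad b=v\cot\phi .
\end{align*}
They are orthogonal to the respective dividers, so they have the same effect on the gaps. The impulse on the first ball of the divider becomes $F'=F/\lambda(x)$, where $x$ is the total original mass of the divider.

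In the straight system, the total impulse at each contact of the acting divider, and at the contact of $X$ with the rod, is $2F$. Dividing by $\lambda_e$, we find the drift of the bent system in mode 1. Put $\beta=F\tan\phi$. The drift is $\bk_X+\beta\e_2$ at $X$, $v\e_1$ on the rod, and $\bk_Y$ at $Y$. It is $\beta\sin\phi$ along the rest of the acting divider and $0$ on the rest of the idle one. In mode 2 we add $-\bk_X$ and $-\bk_Y$, and the term $\beta\e_2$ appears at $Y$.

Thus a divider can be the target of a wire with momentum $F'$ and load $F'\beta\sin\phi\in[\beta^2/2,2\beta^2]$. We put
\begin{align}\label{EH}
E=b\beta=F^2/T,\qquad H=|\bk_X|^2=|\bk_Y|^2=b^2/\cos^2\phi .
\end{align}

\medskip
\emph{Step 4. Absorbers}.
We will produce the velocities $\pm\bk_X$ and $\pm\bk_Y$ by collisions. Let $L$ and $h$ be as in Step 2, with a larger $C_0$ if necessary. Let $P,F\in[1/L,L]$ and $\chi,s\in[h/L,Lh]$, and assume that
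\begin{align}\label{small}
\beta^2\leq H\leq\chi/2 .
\end{align}
Add a ball $B$ of mass $1$ that touches $X$ and $Y$ in the directions $-\e_1+\e_3$ and $\e_1+\e_3$. These three balls have equal radii, and the balls of the rod, dividers and wires are much smaller. Let $\e'=(\e_3+\sqrt3\,\e_4)/2$. We make $X$ a switch whose two inputs and output have the momentum vectors
\begin{align}\label{vectors}
P(-\e_1+\e_3),\qquad P(-\e_1+\e'),\qquad P\big(-\e_1+(\e_3+\e'+\e_5)/4\big).
\end{align}
They satisfy condition (i) of Step 2. For $Y$, change the signs of $\e_1$ and $\e_4$. The second inputs and the outputs are wires. The first inputs are the contacts with $B$. In mode 1, a wire gives $B$ the momentum $2P(\e_3+\e_4)$. Then $B$ hits $X$ and $Y$ simultaneously and keeps $2P\e_4$. In mode 2, another wire gives $B$ the momentum $P\e_5$. In both modes $X$ and $Y$ are hit at the time $t_X=0.9\,t_B$, and they hit their sinks at the time $t_*=0.9\,t_X$.

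We depart from Step 2 in two ways. First, we let the last vector in \eqref{vectors} be exactly the momentum given to the outgoing wire. The small error in the delivered momentum does not matter, because the next vertex will be a bend. Then the remaining momenta $\bp_*^1,\bp_*^2$ are orthogonal to $\e_1$ and $\e_2$. Second, the output is hit after a very short delay. During this delay $X$ and $Y$ move away from the rod by the same small distance in both modes. We adjust their clearances with the rod and the dividers so that afterwards these gaps have the values of Step 3.

Both outputs have load $\chi$. In mode 1 the inputs of $X$, $Y$ and $B$ have loads $2\chi+s$, $2\chi+s$ and $4\chi+3s$. In mode 2 they have loads $2\chi+E+s$, $2\chi-E+s$ and $s$. The sinks of $B$ are chosen as in Step 2, so that they leave $B$ with the velocities
\begin{align*}
\big((2\chi+s)\e_3+(s/2)\e_4\big)/P\quad\text{in mode 1},\qquad (E\e_1+s\e_5)/P\quad\text{in mode 2}.
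\end{align*}
In both modes $w\cdot q\approx s$. The velocities and sinks of the two modes lie in orthogonal planes, so the idle wire and the idle sink of $B$ are not affected.

In mode $i$, the sink of $X$ receives $q^i=\bp_*^i-w^i-\bk^i$. Here $\bk^1=\bk_X$, $\bk^2=-\bk_X$, and $w^i$ lies in the span of $\e_3,\dots,\e_6$. By Step 3, the drifts of $X$ are
\begin{align*}
u^1=w^1+\bk_X+\beta\e_2,\qquad u^2=w^2-\bk_X .
\end{align*}
We choose the components of $w^i$ along $\e_3,\e_4,\e_5$ so that $u^i$ matches the drifts of $B$ and of the two wires. This means that the scalar products of $u^i$ with the vectors \eqref{vectors} are $(2\chi+s,\,0,\,\chi)$ for $i=1$ and $(-E,\,2\chi+E+s,\,\chi)$ for $i=2$. These components are $O(L^Ch)$. By \eqref{EH},
\begin{align*}
u^1\cdot q^2=u^2\cdot q^1=H-E-\chi-w^1\cdot w^2 .
\end{align*}
We give $w^1$ and $w^2$ opposite components along $\e_6$ so that this quantity vanishes, which is possible by \eqref{small}. Then $|w^i|^2\approx\chi-H+E$, and
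\begin{align*}
u^1\cdot q^1&=(\chi+s)-|w^1|^2-(H-E)\approx s,\\
u^2\cdot q^2&=(\chi+E+s)-|w^2|^2-H\approx s .
\end{align*}
At $Y$ we have $u^1=w^1+\bk_Y$ and $u^2=w^2-\bk_Y+\beta\e_2$. The prescribed scalar products are $(2\chi+s,\,0,\,\chi)$ and $(E,\,2\chi-E+s,\,\chi)$. The same calculation gives $u^1\cdot q^2=u^2\cdot q^1=H-\chi-w^1\cdot w^2$. We make this zero, and again $u^i\cdot q^i\approx s$. Each of these four sinks is given the drift $u^i\cdot q^i/|q^i|$, and the first mass \eqref{first} with $w^i+\bk^i$ in place of $w$.

Between the times $t_*$ and $0$, the balls $X$ and $Y$ have speeds at most $L^C\sqrt h$. As in Step 2, their gaps with $B$, the wires and the sinks open to at least $L^{-C}|t_X|$, so these gaps do not close before time $0$. Thus, if the proper divider is hit after $t_*$, each mode leads to an echo.

We call this device an \emph{absorber}. In either mode, the wires entering $B$, $X$ and $Y$ have total load $4\chi+3s$, and the outgoing wires have total load $2\chi$. This is the load that a plain switch would need. The additional load needed to absorb the momentum $F'$ is at most $2\beta^2$.

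\medskip
\emph{Step 5. Banks}.
We will choose a large integer $D$, then a large $\Gamma$ and a small $\sigma>0$, and finally an integer $A$ that tends to infinity. Constants in $O(\cdot)$ and $\asymp$ may now depend on $D$, $\Gamma$ and $\sigma$. Put
\begin{align*}
N=2^A,\qquad n_0=N^D,\qquad\theta=A^{-1/4},\qquad \e''=(\e_2+\e_5)/\sqrt2 .
\end{align*}
A \emph{trunk} is a chain of balls with mass $1$ and radius $1$ on the $\e_1$-axis. It contains $n_0$ \emph{ports}, spaced $10$ apart. A port consists of two adjacent balls, $U$ on the left and $V$ on the right. The trunk continues for $n_0$ balls beyond the ports on each side, and ends at two vertex balls called \emph{hubs}. Its clearances are $1$, except for the two at the hubs.

We treat the motions of $U$ and $V$ in the plane of $\e_2$ and $\e_5$ as those of ordinary vertices, with input momentum $\theta\e''$ and input load $\sigma\theta^2$. The ball $U$ has no output. The ball $V$ has one output, with momentum $(\theta/2)\e_2$. Their wires and sinks are orthogonal to $\e_1$, $\e_3$ and $\e_4$.

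The outputs of the balls $V$ are collected by a binary tree. Consider a dyadic block of $2^k$ ports, and let $z$ be the mean of the centers of its balls $V$. Put a bend at $z+2^k\Gamma\e_2+(2^k-1)\e_5$. If $k=0$, its input comes from $V$. If $k\geq1$, its input comes from a switch at $z+\frac34\,2^k\Gamma\e_2+(2^k-1)\e_5$, which is fed by the bends of the two halves of the block. Let every bend and switch multiply the momentum by $2^{-1/(2D)}$. For large $\Gamma$ all edges are nearly parallel to $\e_2$, and condition (i) of Step 2 holds. We use balls with radii $\asymp2^k$ at level $k$, so every wire has $O(1)$ balls.

Number the edges on the way from a port to the top of the tree by $i=0,1,\dots$, starting with the input of $V$. If the $i$-th edge comes after $k$ switches, give it the load
\begin{align*}
\sigma\theta^2\,2^{-k}\,\frac{i+2}{2i+2}.
\end{align*}
At level $k$ the momenta are of order $\theta2^{-k/D}$ and the surpluses are of order $\sigma\theta^22^{-k}(k+1)^{-2}$. After the momenta are rescaled, these vertices are $(L,h)$-regular with $h=\sigma2^{-k(1-2/D)}$ and $L=O((k+1)^2)$, uniformly in $\sigma$. So Step 2 applies at all levels if $\sigma$ is small. By \eqref{cost}, the number of balls in the sinks is
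\begin{align*}
O\Big(\sum_k n_02^{-k}\,(k+1)^2\,2^{k(1-2/D)}\Big)=O(n_0).
\end{align*}

We call a trunk with its tree a \emph{bank}. It has $O(n_0)$ balls. The edge leaving the top switch has momentum $\theta/(2N)$. From now on, $h$ denotes one seventh of the load of this edge, so
\begin{align}\label{h}
h\asymp\frac{1}{n_0\sqrt A},\qquad h\leq N^{-D}.
\end{align}

\medskip
\emph{Step 6. The dyadic network}.
For $0\leq i<N$, let $z(i)$ be the number of zeros among the $A$ binary digits of $i$. Call $i$ \emph{good} if $|z(i)-A/2|\leq\sqrt A$. By Chebyshev's inequality, at least $3N/4$ indices are good. For every good $i$, shrink a bank to diameter $1/10$ and place it at $i\e_1$, with its trunk on the $\e_1$-axis.

Let $I\subset\{0,\dots,N-1\}$ be a dyadic interval with $2^k$ elements. If $k\geq1$, let $I_-$ and $I_+$ be its left and right halves, and place an absorber near the midpoint of $I$. Put
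\begin{align*}
h_k=2^{-k}h,\qquad F=\frac1{A/2+2\sqrt A},\qquad\beta^2=\frac{h_k}{10A}.
\end{align*}
This determines $\phi$. Let $T=T_k$ be the least power of $2$ for which $b=F^2/(T\beta)$ satisfies $b^2\leq h_k/10$. Then
\begin{align}\label{T}
T_k\leq20F^2\sqrt A/h_k .
\end{align}
Every interval $I$ emits up to three \emph{lines}. These are paths of the network with a bounded number of bends.

\emph{Right and left lines}. The right line of $\{i\}$ is the output of the right hub of its bank. For $k\geq1$, the right lines of $I_-$ and $I_+$ enter a switch slightly to the right of $I$, whose output is the right line of $I$. On its way, the right line of $I_-$ passes through a fork whose other output feeds the left divider of the absorber of $I$. An interval that contains $N-1$ has no right line, and in that case the right line of $I_-$ goes directly to the divider. Left lines are defined symmetrically.

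All edges of these lines will make angles less than $N^{-2}$ with the $\e_1$-axis. Their momenta are defined backward from the dividers. At every vertex other than a hub, the input momentum exceeds the sum of the output momenta by $1/N$. At a fork, the larger output comes first. Then condition (i) of Step 2 holds and $|\bp_*|\leq2/N$. The right line of $\{i\}$ starts with the momentum $z(i)F+O(A/N)$, and the left one with $(A-z(i))F+O(A/N)$. For good $i$, both are less than $1$ by an amount of order $A^{-1/2}$.

\emph{Signal lines}. The top of the tree of a bank is connected through two forks to the signal line of $\{i\}$ and to the two hubs, which are entered along $\e_6$. So a hub is an ordinary vertex with two inputs. Its other input is the trunk, with momentum $1$ and load $0$; the last ball of the trunk stops when it hits the hub.

For $k\geq1$, the signal line of $I_-$ leads to the mode 1 input of $B$ in the absorber of $I$. The signal line of $I_+$ leads through two forks to the three mode 2 inputs. The outputs of $X$ and $Y$ are led to an ordinary vertex with two orthogonal inputs. Its output is the signal line of $I$; for $k=A$ it has no output.

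At the bends and forks of these connections, the outputs turn by angles between $1/100$ and $1/10$. A fork passes on the fractions $1/2$ and $1/4$ of its momentum, and a bend may pass on any fraction in $[1/2,3/4]$. So, with boundedly many bends, we can obtain the directions and proportions required in Step 4, and let the signal line of $I$ start with the momentum $\gamma^{k+1}\theta/N$, where $\gamma>0$ is a small absolute constant.

\emph{Loads}. Every line of $I$ starts with the load $c_k=(2-k/A)h_k$. For $k=0$, the load $7h$ of a bank covers its three lines, a surplus $h/4$ at each hub, and a surplus $\asymp h$ at the other vertices. For $k\geq1$,
\begin{align}\label{balance}
c_{k-1}=2c_k+2h_k/A .
\end{align}
Give the surplus $s=h_k/(C_1A)$ to each vertex and mode added at this level, and calculate the loads backward. In the absorber, $\chi=c_k/2+O(s)$, so \eqref{small} holds for large $A$. By Steps 2--4, each line of $I_\pm$ needs a load of at most $2c_k+2\beta^2+Cs$. By \eqref{balance}, this is less than $c_{k-1}$ if the absolute constant $C_1$ is large. We add the difference to the surplus of the first bend on that line. If $i$ is not good then the lines of $\{i\}$ are never used, and we omit their first edges.

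\emph{Positions}. Call a quantity \emph{tame} if it lies in $[N^{-C},N^C]$ for large $A$, where $C$ does not depend on $D$, $\Gamma$ or $\sigma$. We put the right and left lines and the absorbers on the negative side of the hyperplane $\e_2^\perp$, away from the trees. First draw these lines with bounded slopes, orthogonally to $\e_6$, with the outputs of switches and the edges entering absorbers parallel to $\e_1$. Then contract all coordinates except the first by the factor $N^{-3}$. Give $B$, $X$ and $Y$ a small tame radius. Lead the signal lines away from the axis and around the banks, using the sixth coordinate.

There are $O(N)$ edges. Displace the vertices not attached to banks by independent uniform random vectors of small tame size, moving those with prescribed edge directions together with their neighbors. Two nonadjacent edges come within $N^{-C}$ of each other with probability less than $N^{-3}$ if $C$ is large. So we may assume that all such distances are tame. In the same way we keep the edges at a tame distance from the span $\Sigma$ of $\e_1,\e_3,\e_4$, except where they enter the hubs. Now choose small tame radii for the vertex balls, and fill each edge with a tame number of still smaller balls.

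All vertices in this step are $(N^C,h)$-regular, and the absorbers satisfy the assumptions of Step 4 with $L=N^C$. By \eqref{h}, we can fix $D$ so large that Steps 2--4 apply. For large $D$, the wires in this step have at most $n_0$ balls altogether, and tilting the edges that enter the absorbers by the angle $\phi\leq N^C\sqrt h$ disturbs nothing.

\medskip
\emph{Step 7. The base}.
Call the packing built so far the \emph{base}. We count its balls. The banks have $O(Nn_0)$ balls. The dividers and the wires of Step 6 have $O(n_0)$ balls. By \eqref{T}, the rods have
\begin{align*}
\sum_{k=1}^A2^{-k}N\,T_k=O\big(NA^{-1/2}/h\big)
\end{align*}
balls. At a hub, $|\bp_*|^2=O(1/A)$, so by \eqref{cost} the sinks of the hubs have $O(N/(Ah))$ balls. At level $k$ there are $O(2^{-k}N)$ other sinks, with $|\bp_*|=O(1/N)$ and $1/s=O(A/h_k)$. Together they have $O(A^2/(Nh))$ balls. By \eqref{h}, the base has $O(Nn_0)$ balls.

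Choose the times $t_v$ backward along the network, starting from the dividers, so that the requirements of Steps 2 and 4 hold. An impulse $\e_1$ given to a ball $V$ travels along the trunk to the right hub, and an impulse $-\e_1$ given to $U$ travels to the left hub. Let $t_V$ and $t_U$ be the times at which these impulses must be given so that they reach the hubs on schedule. We make the clearances at the hubs so large that $t_V$ is early enough for the wire leaving $V$, at every port.

Suppose that a port of the $i$-th bank acts. Then exactly one input acts at each switch that is reached. For each $I\ni i$ with $k\geq1$, the absorber of $I$ receives all inputs of mode 1 if $i\in I_-$, and all inputs of mode 2 if $i\in I_+$. The other absorbers are idle. Steps 1--4 and Remark \ref{rem}(ii) give the following property.

\smallskip
(B) For every port, the impulses $-\e_1+\theta\e''$ on $U$ at times $\pm t_U$ and $\e_1+\theta\e''$ on $V$ at times $\pm t_V$ produce an echo of the base. The drifts of $U$ and $V$ lie in the plane of $\e_2$ and $\e_5$, and their components along $\e''$ equal $\sigma\theta$. The balls of all other ports have zero drift and move only along $\e_1$, by at most $1$.

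\medskip
\emph{Step 8. The bouncing balls}.
Number all ports from left to right by $j=1,\dots,J$, where $J\geq3Nn_0/4$. We measure lengths in units of the radius of a trunk ball. Fix a polygonal path in $\Sigma$ from $0$ to $10\e_1$ that starts along $\e_3$, ends along $-\e_4$, turns by acute angles, and projects onto a convex loop in the plane of $\e_3$ and $\e_4$, with no side parallel to $\e_1$. Join $V_j$ to $V_{j+1}$, and $U_j$ to $U_{j+1}$, by homothetic copies of this path. If the loop is large enough then these paths stay at distances bounded below from one another and from the base, except at their ends. Fill them with balls of radii $\asymp1$. Every second ball has mass $1$, including those at the ends and at the corners. This takes $O(Nn_0)$ balls.

By downward induction on $j$, we will add two balls to each port $j<J$ and choose the remaining masses and clearances, so that the following holds.

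\smallskip
(H$_j$) Consider the base together with the balls added at and between the ports $j,\dots,J$. The impulses $-\e_4$ on both $U_j$ and $V_j$, at two suitable opposite times, produce an echo with at least $(3\theta)^{j-J}-1$ collisions. The velocities of $U_j$ and $V_j$ along $-\e_4$ are nonnegative before time $0$, and both drifts along $-\e_4$ equal some $\kappa_j\in(0,1]$. The balls of the ports $1,\dots,j-1$ have zero drift and move only along $\e_1$, by at most $1$.

\smallskip
Statement (H$_J$) holds with $\kappa_J=1$ and no collisions. Assume (H$_{j+1}$). We turn the two paths into sequences of pairs, working backward and treating them identically. Suppose that a ball of mass $1$ acquires the drift $\kappa P''$ along the path when it receives $P''$, where $0<\kappa\leq1$. Equation \eqref{pair} for the preceding pair reads $(1-m')^2=4\kappa m'(1+m')$, and it has a solution $m'\in(1/7,1)$. The first ball of this pair has the ratio $\kappa'=\kappa P''/P\in(0,1)$. At a corner with turning angle $\psi$, the ball keeps its transversal momentum as a part of its drift, so $\kappa'$ is replaced with $\sin^2\psi+\kappa'\cos^2\psi\in(0,1)$.

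We conclude that the impulses $\e_3$ on $U_j$ and $V_j$ produce an echo that contains the echo of (H$_{j+1}$). We refer to it as a \emph{call}. In a call, $U_j$ and $V_j$ have the drift $\kappa\e_3$ for some $\kappa\in(0,1)$. The first clearance of the paths is still free.

For $\omega\in[1,2]$, put
\begin{align*}
a^\pm=\pm\e_1+\theta(\e''+\e_3+\omega\e_4).
\end{align*}
Place two equal small balls $Z^-$ and $Z^+$ in the groove between $U_j$ and $V_j$. They touch each other along $\e_1$, and they touch $U_j$ and $V_j$ in the directions $a^-$ and $a^+$, respectively. Define their mass $M$ and a number $W$ by
\begin{align}\label{W}
W=\frac{|a^+|^2}{2}\Big(1+\frac1M\Big)=\frac{|a^+|^2}{M}+\theta^2(\sigma+1+\omega^2).
\end{align}
Both $M$ and $W$ are $1+O(\theta^2)$. Let $f_1$ be $|a^+|$ times the gap between $Z^+$ and $V_j$. Let $f_2$ be half of the gap between $Z^-$ and $Z^+$. Let $f_3$ be the gap between $V_j$ and the next ball of its outgoing path. The left side of the port will behave symmetrically. There are three kinds of events.

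(1) Suppose that $f_1$ closes at the rate $rW$. By the first equality in \eqref{W}, $V_j$ receives the momentum $ra^+$. Similarly, $U_j$ receives $ra^-$. If these collisions are timed as in (B), they start the echo (B) at speed $r$, since the components along $\e_3$ and $\e_4$ do not affect the base. By the second equality in \eqref{W}, $f_1$ is symmetric about the middle time of this echo. It increases just after the collision and does not decrease before the middle time. So the same balls collide once more, and this supplies exactly the second impulse of the echo. Altogether, $(f_1',f_2',f_3')$ changes by $2r(W,-1/M,-\theta)$.

(2) If $f_2$ closes at the rate $r$ then $Z^-$ and $Z^+$ collide, and $(f_1',f_2',f_3')$ changes by $2r(-1,1,0)$.

(3) If $f_3$ closes at the rate $r$ then a call runs at speed $r$, and $(f_1',f_2',f_3')$ changes by $2r(-\theta(1-\kappa),0,1)$.

By Remark \ref{rem}(i), each event has the same outcome as an instantaneous change of velocities at its middle time. In this idealized motion, event $(i)$ occurs when $\wt f_i=0$, where $\wt f_i$ is $f_i$ plus a constant that does not depend on $r$. For $f_1$ the constant is $W|t_V|$ on the right side and $W|t_U|$ on the left. Choose the clearances so that $\wt f_1$ is the same on both sides, which gives the timing needed in (1), and so that $\wt f_3=M\theta\wt f_2$.

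The impulses $-\e_4$ give $(f_1',f_2',f_3')=(-\omega\theta,0,0)$. The relation $\wt f_3=M\theta\wt f_2$ is then preserved, so events (2) and (3) always occur together. Hence $\wt f_1$ and $\wt f_2$ are constant multiples of the distances from a billiard trajectory to the two sides of a planar wedge. The angle $\alpha$ of the wedge is given by $W\cos^2\alpha=1/M+\theta^2(1-\kappa)$, that is,
\begin{align}\label{alpha}
W\sin^2\alpha=\theta^2\Big(\frac{2+\omega^2}{M}+\sigma+\omega^2+\kappa\Big).
\end{align}
For small $\theta$ we can therefore choose $\omega\in[1,2]$ so that $\alpha=\pi/(2l)$ for an integer $l$, and then $l-1\geq1/(3\theta)$.

The trajectory starts parallel to the side $\wt f_2=0$. It hits the two sides alternately, at the angles $\alpha,2\alpha,\dots$. The $l$-th hit is perpendicular, and we let it happen at time $0$. Then the trajectory retraces itself. When it is back at its starting point, the second impulses $-\e_4$ stop it. The side $\wt f_2=0$ is hit $l-1$ times, so there are $l-1$ calls.

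The trajectory misses the apex of the wedge. During the events, the true gaps differ from the idealized ones by bounded amounts that depend neither on the speeds nor on the three clearances. So, if we magnify the trajectory by taking these clearances large, the events of type (1) do not overlap with the calls or with one another, and $f_1,f_2,f_3$ vanish only as described. In particular, $f_1>1$ while the port is idle, so echoes started by other ports pass through it undisturbed.

We have obtained an echo. It has at least $(l-1)(3\theta)^{j+1-J}\geq(3\theta)^{j-J}$ collisions, counting those of $Z^-$ and $Z^+$. Let $R$ be the sum of the speeds $r$ of the events of type (1). Between the impulses, $f_2'$ changes by $0$ and $f_1'$ changes by $2\omega\theta$. This gives $RW\sin^2\alpha=\omega\theta$. So the drift along $-\e_4$ is
\begin{align*}
\kappa_j=1-\omega\theta R=1-\frac{\omega^2\theta^2}{W\sin^2\alpha},
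\end{align*}
which lies in $(0,1)$ by \eqref{alpha}. The velocities of $U_j$ and $V_j$ along $-\e_4$ do not increase between the impulses. By \eqref{echo}, they are at least $\kappa_j$ from the first impulse until time $0$. The statement about the earlier ports follows from (B) and (H$_{j+1}$). This proves (H$_j$).

The part of the echo (H$_1$) between its two impulses is a motion with at least $(A^{1/4}/3)^{J-1}-1$ collisions. All masses lie in $[1/20,4]$. Every ball other than the vertex balls and the balls $U_j,V_j$ has at most two contacts. After all such balls are removed, no ball has more than two contacts. So Lemma \ref{transfer} applies.

The packing has at most $C_2Nn_0=C_22^{(D+1)A}$ balls, where $C_2$ does not depend on $A$. Given a large $n$, take the largest $A$ for which this bound does not exceed $n$, and add distant balls to bring the total to $n$. Then $J\asymp n$ and $A\asymp\log n$, and \eqref{bound} follows.
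\end{proof}

\begin{remark}
(i) We have not tried to lower the dimension $6$ or the mass ratio $100$. The gain per port is a power of the number of dyadic scales, so tuning the parameters would only change the constant $c$ in \eqref{bound}.

(ii) Unequal masses are needed for the pairs and the dividers. Unequal radii allow two balls to touch a third one in nearly the same direction, and allow the single ball $B$ to reach both ends of a rod. An example with identical balls would need substitutes for these parts of the construction.
\end{remark}

\begin{thebibliography}{BFK98b}

\bibitem[Ale76]{Alex}
R.~Alexander. Time evolution for infinitely many hard spheres. \emph{Comm. Math. Phys.}, 49:217--232, 1976.

\bibitem[AJ09]{AJ}
D.~Atkinson and P.~Johnson. Nonconservation of energy and loss of determinism I. \emph{Found. Phys.}, 39:937--957, 2009. arXiv:1908.10458.

\bibitem[BFK98a]{BFK1}
D.~Burago, S.~Ferleger, and A.~Kononenko. Uniform estimates on the number of collisions in semi-dispersing billiards. \emph{Ann. of Math. (2)}, 147:695--708, 1998.

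\bibitem[BFK98b]{BFK2}
D.~Burago, S.~Ferleger, and A.~Kononenko. A geometric approach to semi-dispersing billiards. \emph{Ergodic Theory Dynam. Systems}, 18:303--319, 1998.

\bibitem[BI21]{BI}
D.~Burago and S.~Ivanov. Examples of exponentially many collisions in a hard ball system. \emph{Ergodic Theory Dynam. Systems}, 41:2754--2769, 2021.

\bibitem[Bur21]{Bur}
K.~Burdzy. An improved upper bound on the number of billiard ball collisions. arXiv:2107.10362, 2021.

\bibitem[BD19]{BD}
K.~Burdzy and M.~Duarte. A lower bound for the number of elastic collisions. \emph{Comm. Math. Phys.}, 372:679--711, 2019.

\bibitem[FT82]{FT}
E.~Fredkin and T.~Toffoli. Conservative logic. \emph{Internat. J. Theoret. Phys.}, 21:219--253, 1982.

\bibitem[Gal81]{Gal81}
G.~A. Gal'perin. On systems of locally interacting and repelling particles moving in space. \emph{Trudy Moskov. Mat. Obshch.}, 43:142--196, 1981.

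\bibitem[Gal03]{Gal03}
G.~A. Gal'perin. Playing pool with $\pi$. \emph{Regul. Chaotic Dyn.}, 8:375--394, 2003.

\bibitem[HCO14]{HCO}
Z.~Hwang, F.~Cao, and M.~Olshanii. Traces of integrability in relaxation of one-dimensional two-mass mixtures. arXiv:1412.8403, 2014.

\bibitem[KS11]{KS}
A.~Knauf and M.~Stepan. Elastic scattering of point particles with nearly equal masses. arXiv:1109.6242, 2011.

\bibitem[Qiu26]{Qiu}
H.~Qiu. Example of exponentially many collisions of identical hard disks in the plane. arXiv:2610.14282, 2026.

\bibitem[Vas79]{Vas}
L.~N. Vaserstein. On systems of particles with finite-range and/or repulsive interactions. \emph{Comm. Math. Phys.}, 69:31--56, 1979.

\end{thebibliography}

\end{document}
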